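\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ee}{\mathbf e}
\newcommand{\Dr}{D_{\!r}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\pll}{\mathbin{\|}}

\title{A sharp gap for the resistance diameter of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pan, Liu, and Hong showed that the resistance diameters of a connected graph
$G$ and its line graph satisfy $\Dr(L(G))\le\Dr(G)$, and that only cycles and
$K_4$ give equality. We prove that every other connected graph with an edge
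satisfies
\[
 \Dr(L(G))\le\max\Bigl\{\Dr(G)-\tfrac1{16},\ \tfrac78\Dr(G)\Bigr\}.
\]
Both constants are optimal, and exactly two graphs attain the bound. We also
show that the diameter inequality follows from a pointwise one: the resistance
between two edges in $L(G)$ is at most the mean resistance in $G$ over one of
the two matchings between their ends. Finally, we determine the largest value
of $\Dr(L(G))/\Dr(G)$ for each minimum degree $\delta\ge3$.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

All graphs are finite and simple. For a connected graph $G$ with unit resistors
on its edges, let $R_G(x,y)$ be the effective resistance between $x$ and $y$.
This is the resistance distance of Klein and Randi\'c \cite{KR}; see
\cite{DS,LP} for the general theory. Its largest value is the
\emph{resistance diameter} $\Dr(G)$, taken to be $0$ for a single vertex. We
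compare $G$ with its line graph $L(G)$, the intersection graph of $E(G)$.

Xu, Li, Hua, and Pan \cite{XLHP} conjectured that $\Dr(L(G))\le\Dr(G)$ and
proved this for graphs with at most one cycle. Pan, Liu, and Hong \cite{PLH}
recently settled the conjecture and showed that the equality cases are the
cycles and $K_4$. For the other graphs their theorem gives strict inequality,
with no estimate of the decrease. They also observed that neither a purely
additive nor a purely multiplicative improvement is possible: the difference
of the two diameters tends to $0$ for complete graphs, and their ratio tends to
$1$ for a triangle with a long pendant path.

\subsection{Main results and proof outline}

In the first of these examples $\Dr(G)\to0$, and in the second
$\Dr(G)\to\infty$. Our main theorem shows that these are the only
obstructions, and gives the best constants. Let $K_4^*$ be obtained from $K_4$
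by replacing one edge with a path of length three.

\begin{theorem}\label{thm:gap}
Let $G$ be a connected graph with at least one edge that is neither a cycle
nor $K_4$. Then
\[
 \Dr(G)-\Dr(L(G))\ge\min\Bigl\{\frac1{16},\ \frac{\Dr(G)}8\Bigr\},
\]
with equality if and only if $G\cong K_4^*$ or $G\cong K_5$.
\end{theorem}

The pair $(\Dr(G),\Dr(L(G)))$ equals $(17/16,1)$ for $K_4^*$ and $(2/5,7/20)$
for $K_5$, so neither constant can be improved. The second theorem replaces the
comparison of diameters by a comparison for each pair of edges.

\begin{theorem}\label{thm:local}
For distinct edges $e=uv$ and $f=xy$ of a connected graph $G$,
\[
 2R_{L(G)}(e,f)\le
 \max\bigl\{R_G(u,x)+R_G(v,y),\ R_G(u,y)+R_G(v,x)\bigr\}.
\]
Equality holds if and only if $G$ is a cycle, or $G\cong K_4$ and $e,f$ are
disjoint, or $e,f$ are bridges on a path whose internal vertices have degree
two in $G$.
\end{theorem}

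The third theorem gives stronger bounds when the degrees are large.

\begin{theorem}\label{thm:degree}
Let $G$ be a connected graph with minimum degree $\delta\ge1$, and put
$D=\Dr(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta\ge3$, then
\[
 \Dr(L(G))\le\frac{\delta+3}{2\delta}\,D
 \qquad\text{and}\qquad
 \Dr(L(G))\le\frac2\delta D+\frac{\delta-1}{\delta(\delta+1)}.
\]
The first bound is attained if and only if $G\cong K_{\delta+1}$.
\item If $D\le1/2$, then $\Dr(L(G))\le D(1+D)/(2-D)$, with equality if and
only if $G$ is complete.
\end{enumerate}
\end{theorem}

From \cite{PLH} we take the representation of $L(G)$ by stars, the
decomposition into threads, and the use of point insertion and variance
identities. Theorem~\ref{thm:degree} comes from their averaging argument
\cite[Proposition~2.5]{PLH}, applied with a degree-dependent compression
factor. We do not use their main theorem or their budget and interpolation
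lemmas.

The new step is to send a current between the midpoints of $e$ and $f$ in $G$
and to measure, vertex by vertex, the energy it saves in the star network. The
cost of moving the midpoints to vertices is the squared norm of a projection
onto the cycle space. The savings at the ends of the two threads containing $e$
and $f$ already cover this cost, which gives Theorem~\ref{thm:local}.
Theorem~\ref{thm:gap} requires an estimate of what is left over.

Section~2 sets up the comparison. Sections~3 and~4 prove
Theorems~\ref{thm:local} and~\ref{thm:degree}. Section~5 contains the gap
estimates, Section~6 deduces Theorem~\ref{thm:gap}, and Section~7 gives some
consequences. Three longer calculations are placed in the appendices.

\section{Electrical comparison tools}
\subsection{Energy, wiring, and variance}

Throughout, $G$ is connected, $d_w$ is the degree of $w$, $R=R_G$, and
$D=\Dr(G)$. For a network $N$ with Laplacian $\cL_N$ and zero-sum vectors
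$\zeta,\eta$, put $\langle\zeta,\eta\rangle_N=\zeta^{\mathsf T}\cL_N^+\eta$ and
$Q_N(\zeta)=\langle\zeta,\zeta\rangle_N$, and write $Q=Q_G$. By Thomson's
principle, $Q_N(\zeta)$ is the least energy of a flow with demand $\zeta$. By
Dirichlet's principle, $Q_N(\zeta)\ge(\zeta^{\mathsf T}\psi)^2/
\psi^{\mathsf T}\cL_N\psi$ for every nonconstant $\psi$. To \emph{wire} a set
of points is to identify them; this cannot increase a resistance. We write
$r\pll s=rs/(r+s)$.

For an edge $e=uv$, let $\ell_e=1+R_{G-e}(u,v)$, so that $R(u,v)=1-1/\ell_e$.
For a bridge, $\ell_e=\infty$ and $1/\ell_e=0$. The following bounds are
standard; see Coppersmith, Feige, and Shearer \cite{CFS} and
\cite[Lemma~2.1]{PLH}.

\begin{lemma}[Degree bounds]\label{lem:deg}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\eta$ is a probability vector with $\eta_z=0$, then
$Q(\ee_z-\eta)\ge1/d_z$.
\item Distinct nonadjacent vertices satisfy $R(x,y)\ge1/d_x+1/d_y$.
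\item If the ends of $e=uv$ have degrees $p,q\ge2$, then
\[
 \ell_e\ge1+\frac1{p-1}+\frac1{q-1},
 \qquad\text{equivalently}\qquad R(u,v)\ge\frac{p+q-2}{pq-1}.
\]
Equality forces $N[u]=N[v]$.
\end{enumerate}
\end{lemma}
\begin{proof}
A total current $1$ through $k$ unit edges has energy at least $1/k$. This
gives (i) and (ii), and (iii) is (ii) in $G-e$. At equality, every edge of
$G-e$ at $u$ or $v$ carries current and no other edge does, so $u$ and $v$ have
the same neighbors in $G-e$.
\end{proof}

For a probability vector $\nu$, put
$V(\nu)=\frac12\sum_{x,y}\nu_x\nu_yR(x,y)$. Expanding the quadratic form gives,
for probability vectors $\nu,\mu$,
\begin{equation}\label{eq:var}
 Q(\nu-\mu)+V(\nu)+V(\mu)=\sum_{x,y}\nu_x\mu_yR(x,y)\le D.
\end{equation}
We also use point insertion \cite[Lemma~2.3]{PLH}. If $N'$ arises from $N$ by
placing a point $z$ on a resistor $uv$ of resistance $r$, at resistance $tr$
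from $u$, then for every probability vector $\eta$ on $V(N)$,
\begin{equation}\label{eq:insert}
 Q_{N'}(\ee_z-\eta)=Q_N\bigl((1-t)\ee_u+t\ee_v-\eta\bigr)+rt(1-t).
\end{equation}

\subsection{Comparison at the midpoints}

The star network $\cS(G)$ has nodes $V(G)\sqcup E(G)$ and a \emph{spoke} of
resistance $1/d_w$ from each vertex $w$ to each incident edge. The star--mesh
transformation gives $R_{L(G)}(e,f)=R_{\cS(G)}(e,f)$ \cite[Lemma~3.1]{PLH}.
Giving every spoke resistance $1/2$ instead produces a network $\widehat G$,
which is $G$ with the midpoints of its edges inserted.

Fix distinct edges $e=uv$ and $f=xy$, and put
\[
 R_L=R_{L(G)}(e,f),\qquad g=D-R_L,\qquad
 M=\tfrac12\max\{R(u,x)+R(v,y),\,R(u,y)+R(v,x)\}.
\]
Let $\theta$ be the unit electrical current from $e$ to $f$ in $\widehat G$,
with potential $\phi$. Define the \emph{savings}
\[
 \Gamma_w=\Bigl(\frac12-\frac1{d_w}\Bigr)\sum_{h\ni w}\theta_{wh}^2,
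 \qquad \Gamma=\sum_{w\in V(G)}\Gamma_w .
\]
The spoke at a leaf carries no current, so every $\Gamma_w\ge0$. At each of $e$
and $f$, take the absolute difference of the currents in its two spokes, and
let $\alpha$ be the larger value. Thus
$\alpha=2\max\{|\phi_u-\phi_v|,|\phi_x-\phi_y|\}$.

Let $\chi_h$ be the unit flow along an oriented edge $h$ of $G$, and let $\Pi$
be the orthogonal projection of flows on $G$ onto circulations. Put
$E=\min_\pm\|\Pi(\chi_e\pm\chi_f)\|^2$.

\begin{proposition}[Midpoint comparison]\label{prop:mid}
We have $E\le1/\ell_e+1/\ell_f$, and
\begin{align}
 4g\ge4(M-R_L)&\ge4\Gamma-E,\label{eq:midM}\\
 4g&\ge4\Gamma+2\alpha-\frac1{\ell_e}-\frac1{\ell_f}.\label{eq:midD}
\end{align}
\end{proposition}
\begin{proof}
Let $\bar R$ be the mean of the four resistances from $\{u,v\}$ to $\{x,y\}$.
Use $\theta$ as a test flow in $\cS(G)$. By \eqref{eq:insert} and
\eqref{eq:var},
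\[
 R_L\le R_{\widehat G}(e,f)-\Gamma
 =\bar R+\frac1{4\ell_e}+\frac1{4\ell_f}-\Gamma .
\]
With $\gamma=\langle\ee_u-\ee_v,\ee_x-\ee_y\rangle_G$, expansion gives
$M=\bar R+|\gamma|/2$. The flow $\chi_e-\Pi\chi_e$ is the unit electrical
current from $u$ to $v$. Hence $\|\Pi\chi_e\|^2=1/\ell_e$ and
$\Pi\chi_e\cdot\Pi\chi_f=-\gamma$, so $E=1/\ell_e+1/\ell_f-2|\gamma|$. This
proves \eqref{eq:midM}.

On $V(G)$, the function $\phi$ is the potential of the demand
$(\ee_u+\ee_v-\ee_x-\ee_y)/2$. Therefore
$\frac12(R(u,x)+R(u,y))=\bar R+\phi_u-\phi_v$. The same holds for the other
three ends, so $D\ge\bar R+\alpha/2$. This proves \eqref{eq:midD}.
\end{proof}

\section{Threads and the pointwise inequality}\label{sec:threads}

Assume that $G$ is not a cycle. A \emph{branch vertex} has degree at least
three. The edges of $G$ split into \emph{threads}: paths, possibly closed, whose
internal vertices have degree two and whose ends do not. A closed thread is a
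\emph{loop}, and its end is its \emph{root}. A thread joining two distinct
branch vertices is \emph{ordinary}. Every other thread ends in a leaf and
consists of bridges. Let $T\ni e$ and $T'\ni f$ be threads, of lengths $L$ and
$L'$. In arguments about these threads, the letters $u,v,x,y$ denote their ends
as specified.

\subsection{Savings at the ends of a thread}

For a branch vertex $w$, put
\[
 a_w=\frac1{d_w-2}\le1,\qquad b_w=\frac1{d_w-1}\le\frac12 .
\]
Then $a_w\le2b_w$, with equality only when $w$ is cubic. A spoke at $w$ with
current $c$ contributes $c^2/(2+4a_w)$ to $\Gamma_w$. The other $d_w-1$ spokes
carry total current $c$, so
\begin{equation}\label{eq:save}
 \Gamma_w\ge\frac{c^2}{2+2a_w}\ge\frac{c^2}{2+4b_w}.
\end{equation}
If $T\ne T'$, the currents $I,J$ through the two ends of $T$ satisfy $I+J=1$,
and likewise for $T'$. We combine the savings at the two ends by means of
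\begin{equation}\label{eq:cs}
 \frac{I^2}r+\frac{J^2}s\ge\frac1{r+s}.
\end{equation}

\begin{lemma}[One ordinary thread]\label{lem:one}
Let $T\ne T'$, and let $T$ be ordinary with ends $u,v$. Put
\[
 s_T=4(\Gamma_u+\Gamma_v)-\frac1{\ell_e},\qquad H_T=\frac2{2+a_u+a_v}.
\]
Then $s_T\ge H_T-1/\ell_e\ge0$, and $s_T\ge1/10$ if $L\ge2$. If $s_T=0$, then
$T=e$, the vertices $u,v$ are cubic with two common neighbors, and each of the
four edges to these neighbors carries outward current $1/4$.
\end{lemma}
\begin{proof}
By \eqref{eq:save} and \eqref{eq:cs},
$4(\Gamma_u+\Gamma_v)\ge H_T\ge1/(1+b_u+b_v)$. If $L\ge2$ and
$b=\max\{b_u,b_v\}$, then $\ell_e\ge2+b$, and
$1/(1+2b)-1/(2+b)\ge1/10$. If $L=1$, then $\ell_e\ge1+b_u+b_v$ by
Lemma~\ref{lem:deg}(iii). Equality throughout forces cubic ends, $N[u]=N[v]$,
$I=J=1/2$, and an equal division of the current at each end.
\end{proof}

If $T,T'$ are ordinary and vertex-disjoint, let $\Gamma_0$ be the total saving
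away from their four ends. Then
\begin{equation}\label{eq:disjoint}
 4\Gamma-\frac1{\ell_e}-\frac1{\ell_f}=s_T+s_{T'}+4\Gamma_0 .
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
In this situation, if $s_T=\Gamma_0=0$, then the two common neighbors in
Lemma~\ref{lem:one} are the ends of $T'$. If these are also cubic, then $G$ is
$K_4$ with one edge replaced by $T'$.
\end{lemma}
\begin{proof}
Each common neighbor receives current through two spokes. It is therefore a
branch vertex with positive saving, and so an end of $T'$. If all four ends are
cubic, they have no further edges.
\end{proof}

\begin{lemma}[Loops]\label{lem:loop}
If $T\ne T'$ and $T$ is a loop, then $M-R_L\ge1/15$.
\end{lemma}
\begin{proof}
We show that $Z=4\Gamma-1/\ell_e-1/\ell_f\ge4/15$. Here $\ell_e=L\ge3$. At the
root $w$, unit current enters through two spokes and leaves through the others,
so $\Gamma_w\ge(\frac12+a_w)/(2+4a_w)=\frac14$. If $f$ is a bridge or $T'$ is a
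loop, then $Z\ge1/3$. If $T'$ is ordinary and avoids $w$, then $Z\ge2/3$ by
Lemma~\ref{lem:one}.

Otherwise $T'$ joins $w$ to some $y\ne w$, and $d_w\ge4$ because $f$ is not a
bridge. The loop does not affect $\ell_f$, so $\ell_f\ge1+b_y+1/(d_w-3)$. Count
the three spokes of $T$ and $T'$ at $w$, together with all of $\Gamma_y$. By
\eqref{eq:cs},
\[
 Z\ge\Bigl(\frac1{1+2a_w}-\frac13\Bigr)
 +\Bigl(\frac1{1+a_w+b_y}-\frac1{1+b_y+1/(d_w-3)}\Bigr).
\]
For $d_w\ge5$ the two brackets are at least $4/15$ and $0$. For $d_w=4$ they
are at least $1/6$ and $1/10$.
\end{proof}

\subsection{Threads with a common end}

At a common end the two threads must share one saving. The next lemma shows
that the cost $E$ is then smaller as well.

\begin{lemma}[Common ends]\label{lem:common}
Let $T,T'$ be distinct ordinary threads with a common end $w$. Split $w$ into a
vertex $w'$ incident with $T$ and $T'$, and a vertex $w$ incident with its
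other edges. In the resulting graph $G'$,
\begin{equation}\label{eq:split}
 E\le1/R_{G'}(w,w').
\end{equation}
Moreover, $M>R_L$, and the following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that both threads join $w$ to $v$. Put $s=a_w+a_v$, and let
$\sigma$ be the resistance between $w$ and $v$ after deleting both threads.
Then $\sigma\ge s/2$ and
\[
 4(M-R_L)\ge\frac2{1+s}-\frac1{\sigma+(L\pll L')}.
\]
\item Suppose that the other ends $v$ of $T$ and $y$ of $T'$ are distinct. Put
$a=a_w$ and $\pi=(1+b_v)/(1+a+b_v)$. Let $r'=L'$ if $wy\in E(G')$, and
$r'=L'+b_y$ otherwise. Then
\[
 4(M-R_L)\ge\frac1{1+a+b_y}-\frac{\pi^2}{r'+a\pi}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A circulation is constant along a thread. In computing $E$ we may therefore
replace $e,f$ by the edges $e_0,f_0$ of $T,T'$ at $w$, oriented away from $w$.
Now $\|\Pi(\chi_{e_0}+\chi_{f_0})\|^2$ is the minimum over $\psi$ of
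$\|\chi_{e_0}+\chi_{f_0}+\nabla\psi\|^2$, where
$(\nabla\psi)_{ij}=\psi_i-\psi_j$. This is the least Dirichlet energy on $G'$
subject to $\psi_{w'}=\psi_w+1$, which proves \eqref{eq:split}.

(i) The four end spokes give $4\Gamma\ge2/(1+s)$. Also
$R_{G'}(w,w')=\sigma+(L\pll L')$ and $\sigma\ge\max\{a_w,a_v\}\ge s/2$. Since
$G$ is simple, $L\pll L'\ge2/3$, so the bound is positive.

(ii) The two end spokes at $w$, together with $\Gamma_v$ and $\Gamma_y$, give
\begin{equation}\label{eq:onesave}
 4\Gamma\ge\frac1{1+a+b_v}+\frac1{1+a+b_y}.
\end{equation}
Define $r$ for $T$ as $r'$ was defined for $T'$. Simplicity gives $r\ge1+b_v$
and $r'\ge1+b_y$. In $G'$, wire to one node $o$ all neighbors of $w$ and all
vertices outside $T\cup T'\cup\{w\}$. If an edge $vy$ remains with both ends
unwired, replace it by the edges $vo$ and $yo$. The new network has resistance
$a+(r\pll r')$ between $w$ and $w'$. Its potentials at $v$ and $y$ lie on the
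same side of the potential at $o$, so undoing the replacement does not increase
their Dirichlet energy. Hence $R_{G'}(w,w')\ge a+(r\pll r')$, and
\[
 E\le\frac1{a+((1+b_v)\pll r')}=\frac1{1+a+b_v}+\frac{\pi^2}{r'+a\pi}.
\]
This proves the estimate. It is positive because $\pi<1$ gives
$\pi^2/(r'+a\pi)<1/(r'+a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}
Two vertices at separation $k$ on $C_n$ have resistance $k-k^2/n$. For two
edges at separation $k$, this is the value of $R_L$ and the mean over one
matching; the mean over the other is smaller by $1/n$. Now let $G$ not be a
cycle.

If $T=T'$, then $E=0$, so $M-R_L\ge\Gamma$. If $e,f$ are bridges, both $M$ and
$R_L$ equal their separation along $T$. Otherwise some current passes through
the ends of $T$, and $\Gamma>0$.

Let $T\ne T'$. By Lemma~\ref{lem:loop}, assume that neither is a loop. Suppose
that $e$ is a bridge. Then $1/\ell_e=0$, and the end $w$ of $T$ on the side of
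$f$ is a branch vertex with a spoke carrying current $1$. If $f$ is a bridge,
then $M-R_L\ge\Gamma_w>0$. If not, apply Lemma~\ref{lem:one} to $T'$. Either
$w$ is an end of $T'$, and then $s_{T'}>0$, or $\Gamma_w$ is an additional
saving. Again $M>R_L$.

We may now assume that both threads are ordinary. If they meet,
Lemma~\ref{lem:common} gives $M>R_L$. If they are disjoint, \eqref{eq:midM},
\eqref{eq:disjoint}, and Lemma~\ref{lem:one} give $M\ge R_L$. Equality forces
$s_T=s_{T'}=\Gamma_0=0$, and then $G\cong K_4$ by Lemmas~\ref{lem:one}
and~\ref{lem:rigid}. Conversely, disjoint edges of $K_4$ have $R_L=M=1/2$.
\end{proof}

\section{Averaging with degree weights}\label{sec:avg}

Let $e=uv$ and $f=xy$ have ends of degree at least two. Put $S=d_u+d_v$,
$S'=d_x+d_y$, and
\[
 \nu=\frac{d_u\ee_u+d_v\ee_v}S,\qquad \mu=\frac{d_x\ee_x+d_y\ee_y}{S'},\qquad
 W=Q(\nu-\mu),\qquad V=V(\nu)+V(\mu).
\]
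Let $\vartheta$ be the electrical flow in $G$ with demand $\nu-\mu$.
Suppressing the edge-nodes of $\cS(G)$ gives a network $K$ with resistances
$\omega_{ij}=1/d_i+1/d_j$. By \eqref{eq:insert},
\begin{equation}\label{eq:nat}
 R_L=Q_K(\nu-\mu)+\frac1S+\frac1{S'}
 \le\sum_h\omega_h\vartheta_h^2+\frac1S+\frac1{S'}.
\end{equation}
We have $V(\nu)=d_ud_vR(u,v)/S^2$ and $d_ud_v\le S^2/4$. Thus \eqref{eq:var}
and Lemma~\ref{lem:deg}(iii) give
\begin{equation}\label{eq:V}
 W+V\le D,\qquad \frac1{S+2}\le V(\nu)\le\frac D4,
\end{equation}
and likewise for $\mu$. If every $\omega_h\le\beta\le1$, it follows that
\begin{equation}\label{eq:beta}
 R_L\le\beta D+c_\beta(S)+c_\beta(S'),\qquad
 c_\beta(S)=\frac1S-\frac\beta{S+2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
In (i), take $\beta=2/\delta$. In (ii), take $\beta=2D/(2-D)$. This is
admissible: there is no leaf, and an edge $h$ with end degrees $p,q$ satisfies
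\[
 \frac1D\le\frac{pq-1}{p+q-2}\le\frac{pq}{p+q}+\frac12
 =\frac1{\omega_h}+\frac12,
\]
where the middle inequality is equivalent to $4pq\le(p+q)^2$.

Since $S\ge4/\omega_e\ge4/\beta$, we obtain from \eqref{eq:V}
\[
 c_\beta(S)=\frac{1+2/S-\beta}{S+2}
 \le\Bigl(1-\frac\beta2\Bigr)\min\Bigl\{\frac D4,\frac\beta{4+2\beta}\Bigr\}.
\]
With \eqref{eq:beta}, the first entry of the minimum gives
$R_L\le(\frac12+\frac34\beta)D$. This is (ii) and the first bound in (i). The
second entry gives the second bound in (i).

Suppose that $R_L=(\frac12+\frac34\beta)D$. Then the ends of $e$ and $f$ all
have degree $d=2/\beta$, and $D=2/(d+1)$. By Lemma~\ref{lem:deg}, any two
vertices of degree $d$ are adjacent and have the same closed neighborhood.
Equality in \eqref{eq:var} shows that $u,v,x,y$ are distinct. The potential of
$\vartheta$ is then $(\nu-\mu)/(d+1)$, so every edge $h\ne e$ at $u$ carries
current and must have $\omega_h=\beta$. Thus all neighbors of $u$ have degree
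$d$, and $G\cong K_{d+1}$. Conversely, for disjoint edges of $K_{d+1}$,
$d\ge3$, every step above is an equality.
\end{proof}

\section{The gap estimates}

In this section $G$ is not a cycle. For $L\ge2$, put
$A_L=\lfloor L^2/4\rfloor/L\ge L/4-1/12$. As in \cite{PLH}, two distinct
ordinary threads of lengths $L_1,L_2\ge2$ force
\begin{equation}\label{eq:two}
 D\ge A_{L_1}+A_{L_2}.
\end{equation}
To see this, wire everything outside their interiors and take a middle vertex
of each.

\subsection{An end of degree at most two}

\begin{lemma}[A thread of length two]\label{lem:L2}
If $T,T'$ are vertex-disjoint ordinary threads and $L'=2$, then $g>1/16$.
\end{lemma}

The proof is in Appendix~\ref{app:L2}.

\begin{proposition}\label{prop:thin}
If some end of $e$ or $f$ has degree at most two, then $g\ge1/16$, and equality
implies $G\cong K_4^*$.
\end{proposition}
\begin{proof}
If $e$ is a bridge, its end on the side of $f$ has resistance at most $D-1$ to
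both ends of $f$. Then $R_L\le M\le D-1/2$. So assume that neither edge is a
bridge.

\emph{The same thread.} Let $T=T'$, put $\ell=\ell_e$, and let $k$ be the
separation of $e,f$ along $T$. If $T$ is a loop with a cubic root, the root is
incident with a bridge; then $D\ge A_L+1$ and $R_L\le L/4$. Otherwise consider
the circulation of least energy with unit current along $T$. Its energy in
$\widehat G$ is $\ell$. In $\cS(G)$ it saves at least $1/4$ at each end of $T$,
by \eqref{eq:save}, or at least $1/2$ at the root of a loop. The parallel rule
gives
\[
 R_L\le k-\frac{k^2}{\ell-1/2},\qquad
 D\ge\max_{j\in\{k,k+1\}}\Bigl(j-\frac{j^2}\ell\Bigr).
\]
The resulting lower bound for $g$ decreases in $\ell$ when $j=k$, and increases
for $\ell\ge2k+1$ when $j=k+1$. The two bounds agree at $\ell=2k+1$. Hence
\[
 g\ge\frac{k^2}{(2k+1)(4k+1)}\ge\frac1{15}.
\]

By Lemma~\ref{lem:loop}, we may now assume that $T,T'$ are distinct and
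ordinary. Take $L\le L'$, so that $L'\ge2$.

\emph{Two common ends.} Use Lemma~\ref{lem:common}(i), where $0<s\le2$. If
$L=1$, then $\sigma\ge s$ by Lemma~\ref{lem:deg}(ii), and
\[
 4g\ge\frac2{1+s}-\frac1{s+2/3}=\frac{3s+1}{(1+s)(3s+2)}>\frac14 .
\]
If $L\ge3$, then $4g\ge2/(1+s)-2/(3+s)\ge4/15$. If $L=2$, then $e,f$ lie on a
circuit of $\cS(G)$ of total resistance at most $L+L'-2/3$. Thus
$R_L\le(L+L')/4-1/6$, and \eqref{eq:two} gives $g\ge1/12$.

\emph{One common end.} Use Lemma~\ref{lem:common}(ii). Its bound decreases in
$\pi$, and $\pi\le3/(3+2a)$. Suppose first that $r'\ge2+b_y$. With $r'$
replaced by $2+b_y$, the bound also decreases in $b_y$, because
$\pi/(2+b_y+a\pi)<1/(1+a+b_y)$. Setting $b_y=1/2$ gives
\[
 4g\ge\frac{12+32a}{(3+2a)(15+16a)}>\frac14\qquad(0<a\le1).
\]
Otherwise $L'=2$ and $wy$ is an edge. Taking $r'=2$ gives
$4g\ge(3+14a)/((3+2a)(6+7a))$. For $d_w=3,4,5$ this equals $17/65$, $5/19$,
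$69/275$, each larger than $1/4$.

For $d_w\ge6$ we use \eqref{eq:midD}. The spoke of $T$ at $w$ and the saving
$\Gamma_v$ contribute at least $1/(1+a_w+b_v)$ to $4\Gamma$. Since
$\ell_e\ge1+b_w+b_v$ and $a_w-b_w\le1/20$, this is at least $1/\ell_e-1/20$.
The coefficients in $\Gamma_w$ and $\Gamma_y$ are at least $1/3$ and $1/6$. So
the end spokes of $T'$ contribute at least $4/9$, and the edge $wy$ contributes
at least $2c^2$, where $c$ is its current. The node $f$ divides $T'$ into arcs
of lengths $1/2$ and $3/2$, so $|c|\ge1/2-\alpha$. Hence
$2c^2+2\alpha\ge1/2\ge1/\ell_f$, and $4g\ge4/9-1/20>1/4$.

\emph{No common end.} By Lemma~\ref{lem:L2}, assume $L'\ge3$. We have
$4g\ge s_T+s_{T'}+4\Gamma_0$. Let $x,y$ be the ends of $T'$. If neither is
cubic, then $s_{T'}\ge2/3-1/3$. If exactly one is cubic, then $\ell_f\ge7/2$
and $s_{T'}\ge4/7-2/7$. If both are cubic and $xy$ is an edge, their two
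remaining edges carry total current $1$, as do the two ends of $T'$. Then
$\Gamma_x+\Gamma_y\ge1/6$ and $s_{T'}\ge1/3$. If both are cubic and
nonadjacent, then $\ell_f\ge L'+1$ and $s_{T'}\ge1/2-1/(L'+1)\ge1/4$.

Thus $g\ge1/16$. Equality requires the last case, with $L'=3$ and
$s_T=\Gamma_0=0$. Lemma~\ref{lem:rigid} then gives $G\cong K_4^*$.
\end{proof}

\subsection{Edges between branch vertices}

When all ends of $e$ and $f$ are branch vertices, we also need the savings
elsewhere in the graph. In the notation of Section~\ref{sec:avg}, the flow
$\vartheta$ is then constant along each thread and vanishes on threads that are
not ordinary. Let $P$ be the sum of the squares of these constants, with one
term for each thread.

\begin{lemma}[Total saving]\label{lem:P}
If $e,f$ are disjoint and their ends are branch vertices, then
\[
 R_L\le W-\frac P3+\kappa(S)+\kappa(S'),\qquad
 \kappa(S)=\frac2{3S}+\frac2{S^2}.
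\]
\end{lemma}
\begin{proof}
The sum in \eqref{eq:nat} equals
$W-\sum_w(\frac12-\frac1{d_w})\sum_{h\ni w}\vartheta_h^2$, where $w$ runs over
the branch vertices. Write the coefficient as
$\frac16+(\frac13-\frac1{d_w})$. The first part contributes $P/3$. Since
$\sum_{h\ni u}\vartheta_h^2\ge\nu_u^2/d_u=d_u/S^2$, the second part contributes
at least $(S-6)/(3S^2)$ at $u$ and $v$ together, and similarly at $x$ and $y$.
\end{proof}

\begin{proposition}\label{prop:low}
If $G$ has minimum degree at most two and all ends of $e,f$ are branch
vertices, then $g>1/16$.
\end{proposition}

\begin{proposition}\label{prop:three}
If $G\not\cong K_4$ has minimum degree three, then $g>\min\{1/16,D/8\}$.
\end{proposition}

These are proved in Appendices~\ref{app:low} and~\ref{app:three}.

\section{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
For $K_2$ the difference of the diameters is $1$. Otherwise choose distinct
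$e,f$ with $R_L=\Dr(L(G))$, and let $\delta$ be the minimum degree. If
$\delta\ge4$, Theorem~\ref{thm:degree}(i) gives $g\ge D/8$, with equality
exactly for $K_5$, where $D/8=1/20$. If $\delta=3$,
Proposition~\ref{prop:three} gives strict inequality. If $\delta\le2$,
Propositions~\ref{prop:thin} and~\ref{prop:low} give $g\ge1/16$, with equality
only for $K_4^*$.

It remains to check that $K_4^*$ attains the bound. Let $xz_1z_2y$ be its
subdivided edge, and let $u,v$ be the other two vertices. Then $R(u,v)=1/2$.
Wiring $u$ to $v$ leaves a circle of total resistance $4$ and, by symmetry,
preserves the resistances among $x,y,z_1,z_2$. These are therefore at most $1$.
By \eqref{eq:var}, a resistance from $u$ or $v$ to one of these four vertices
exceeds its wired value by $1/8$. Thus $D=15/16+1/8=17/16$. Series--parallel
reduction in $\cS(G)$ gives $R_{L(G)}(uv,z_1z_2)=1/6+1/6+2/3=1$.
\end{proof}

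\section{Concluding remarks}

Our bounds determine the smallest nonzero decrease among graphs of a given
order $n\ge16$.

\begin{corollary}
If $G$ is connected, has $n\ge16$ vertices, and is not a cycle, then
\[
 \Dr(G)-\Dr(L(G))\ge\frac{n-4}{n(n-1)},
\]
with equality if and only if $G\cong K_n$.
\end{corollary}
\begin{proof}
The right side is at most $1/20$, so Theorem~\ref{thm:gap} gives strict
inequality when $D>2/5$. Otherwise $2/n\le D\le2/5$ by \eqref{eq:V}.
Theorem~\ref{thm:degree}(ii) bounds the difference below by $D(1-2D)/(2-D)$,
strictly unless $G$ is complete. This function is concave, and its values at
$2/n$ and $2/5$ are $(n-4)/(n(n-1))$ and $1/20$.
\end{proof}

The second bound in Theorem~\ref{thm:degree}(i) is attained for arbitrarily
large $D$. Join an even number of copies of $K_{\delta+1}$ minus an edge into a
$\delta$-regular ring. Call a vertex inner if all its neighbors lie in its own
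copy. Electrically the ring is a circle, and each inner vertex hangs from the
midpoint of its copy by an arm of the same length. Hence any two inner vertices
of opposite copies attain $D$. For two inner edges of opposite copies, every
step in the proof of the bound is an equality.

The additive gap need not grow with $D$. If one edge of $K_4$ is replaced by a
path of odd length $L$, the calculation in Section~6 gives $D\le(L+1)/4+1/8$
and $\Dr(L(G))\ge(L+1)/4$. The best additive constant in the limit
$D\to\infty$ therefore lies between $1/16$ and $1/8$. We have not determined
it.

\appendix

\section{Proof of the estimate for a thread of length two}\label{app:L2}

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
Suppose that $g\le1/16$. Write $T'=xmy$ with $f=xm$, let $u,v$ be the ends of
$T$, and put $b=b_y$ and $H=H_{T'}\ge1/2$. Reverse the current so that $f$ is
the source, and set $\phi(f)=0$. Let $I$ and $J$ be the currents from $f$
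toward $y$ and $x$, respectively. Then $|I-J|\le\alpha$, $\phi_y=-3I/2$, and
$\phi_x=-J/2$.

Among the edges at $y$ outside $T'$, let $yy_1$ have the least signed outward
current. Write this current as $c=bI-\varepsilon$, where $\varepsilon\ge0$. The
squared currents on these edges sum to at least
$bI^2+\varepsilon^2(d_y-1)/(d_y-2)$. This adds at least $\varepsilon^2/3$ to
the bound \eqref{eq:save} for $\Gamma_y$. By \eqref{eq:midD},
\begin{equation}\label{eq:A1}
 4g\ge s_T+4\Gamma_0+2\alpha+\frac43\varepsilon^2+H-\frac1{\ell_f}.
\end{equation}
Since $\ell_f\ge2$, we get $\alpha\le1/8$ and $\varepsilon<1/2$. In particular,
$I,J\ge7/16$, and $t:=-\phi(y_1)=3I/2+c$ is positive.

Cut $\widehat G$ at $f$. The resistance between the two copies of $f$ is
$\ell_f$. Let $Y$ consist of the arc from $f$ through $m$ to $y$ and all other
edges at $y$, and let $X$ be the rest of the network. Wire all points of $X$
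with potential at most $-t$, subdividing resistors where necessary. These
points include the sink and all points where $X$ meets $Y$. The resistance from
$f$ to the wired node is thus $t/J$ in $X$ and $3/2+b$ in $Y$. Hence
\begin{equation}\label{eq:A2}
 \ell_f\ge\frac tJ+\frac32+b=\frac{3/2+b-\varepsilon}J,
 \qquad\text{so}\qquad
 \frac1{\ell_f}\le\frac1{3+2b-2\varepsilon}+\frac\alpha2 .
\end{equation}

If $d_y\ge4$, then $b\le1/3$ and $H\ge4/(6+3b)$. Also
$1/(3+2b-2\varepsilon)\le1/(3+2b)+\varepsilon/3$. Therefore
\[
 4g\ge\frac4{6+3b}-\frac1{3+2b}+\frac43\varepsilon^2-\frac\varepsilon3
 \ge\frac{23}{77}-\frac1{48}>\frac14,
\]
a contradiction. So $d_y=3$. Now $1/(4-2\varepsilon)\le1/4+\varepsilon/6$, and
\eqref{eq:A1} gives
\begin{equation}\label{eq:A3}
 s_T+4\Gamma_0+\frac32\alpha\le\frac\varepsilon6-\frac43\varepsilon^2
 \le\frac1{192}.
\end{equation}
It follows that $\varepsilon\le1/8$, $\alpha\le1/288$, and $c>1/10$. Moreover,
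$T=e$ by Lemma~\ref{lem:one}. The vertex $y_1$ is not a leaf because $c>0$, and
$y_1\ne x$ because $t>1/2$. Three possibilities remain.

If $y_1$ is a branch vertex other than $u,v$, then
$4\Gamma_0\ge2c^2/3>1/150$, contrary to \eqref{eq:A3}.

If $y_1$ has degree two, move its second edge from $X$ to $Y$. The resistance
of $Y$ becomes $3/2+2/3$, so $\ell_f\ge(2-\varepsilon)/J+1/6$. As
$(2-\varepsilon)/J<5$, this lowers the bound for $1/\ell_f$ in \eqref{eq:A2} by
at least $1/5-6/31=1/155$. That amount can then be added to the left side of
\eqref{eq:A3}, a contradiction.

Finally, let $y_1\in\{u,v\}$. The third neighbor of $y$ has potential
$\phi(y_1)-2\varepsilon$, and the least potential on $V(G)$ occurs at $u$ or
$v$. Thus $2\varepsilon\le|\phi_u-\phi_v|\le\alpha/2$, and \eqref{eq:A3} forces
$\alpha=s_T=\Gamma_0=0$. By Lemmas~\ref{lem:one} and~\ref{lem:rigid}, $xu$ and
$yu$ are edges with equal currents, so $\phi_x=\phi_y$. But $\alpha=0$ gives
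$\phi_x=-1/4$ and $\phi_y=-3/4$.
\end{proof}

\section{Proof of the estimate for minimum degree at most two}\label{app:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
If $D<5/6$, Lemma~\ref{lem:deg} shows that there is no leaf and that every
vertex of degree two is adjacent to every cubic vertex. In that case we fix a
vertex $z$ of degree two.

\emph{Adjacent edges.} Let $w$ be their common end. Then $R_L\le2/d_w\le2/3$,
so we may assume $D<5/6$. By Theorem~\ref{thm:local}, two ends $i,j$ of $e,f$
have $R(i,j)\ge R_L$. Applying \eqref{eq:var} to $\ee_z$ and
$(\ee_i+\ee_j)/2$ gives $D\ge1/2+R_L/4$. If $d_w\ge4$, then $R_L\le1/2$ and
$g\ge1/8$. If $d_w=3$, then $z$ is the third neighbor of $w$. Wiring all
vertices of $G'$ except $w,w',z$ gives $R_{G'}(w,w')\ge5/2$. Now
\eqref{eq:midM}, \eqref{eq:split}, and \eqref{eq:onesave} give
$4g\ge4/5-2/5>1/4$.

\emph{Disjoint edges.} Put $V_0=1/(S+2)+1/(S'+2)\le\min\{V,1/4\}$ and
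\[
 \Psi(S)=\kappa(S)-\frac1{S+2}=\frac{12+10S-S^2}{3S^2(S+2)}.
\]
Then $\Psi(6)=1/24$, $\Psi(7)=11/441$, and $\Psi(S)\le7/480$ for $S\ge8$. If
$P/3\ge\lambda W+X$ with $0\le\lambda\le1$, then Lemma~\ref{lem:P} and
\eqref{eq:V} give
\begin{equation}\label{eq:B1}
 g\ge\lambda\Bigl(D-\frac14\Bigr)+X+(1-\lambda)(V-V_0)-\Psi(S)-\Psi(S').
\end{equation}

Let $L_1\ge L_2$ be the lengths of the two longest ordinary threads, and let
$P_1$ be the part of $P$ coming from threads of length one. By Cauchy--Schwarz
for $Q$, the current $c$ in the longest thread satisfies $(L_1c)^2\le DW$. Also
$(L_1-\Lambda)/L_1^2\le1/(4\Lambda)$. Hence, for every real $\Lambda\ge L_2$,
\begin{equation}\label{eq:B2}
 W\le\Lambda P-(\Lambda-1)P_1+\frac{DW}{4\Lambda},
\end{equation}
and the last term can be omitted if $\Lambda\ge L_1$.

\textbf{Case A: $L_2=1$ and $D<7/6$.} Taking $\Lambda=1$ gives
$P/3\ge\lambda W$ with $\lambda=(4-D)/12$. If $D\ge5/6$, then \eqref{eq:B1}
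yields
\[
 g\ge\frac{(4-D)(4D-1)}{48}-\frac1{12}\ge\frac{61}{864}>\frac1{16}.
\]
If $D<5/6$, there are at most two cubic vertices, so
$\Psi(S)+\Psi(S')\le9/160$. Apply \eqref{eq:var} to $\ee_z$ and $(\nu+\mu)/2$
to get $D\ge\frac12+\frac W4+\frac V2$. Adding twice the inequality $D\ge W+V$
gives $D\ge\frac16+\frac34W+\frac56V$. Since $\lambda>1/4$, Lemma~\ref{lem:P}
yields
\[
 g\ge\frac16-\frac{V_0}6-\Psi(S)-\Psi(S')\ge\frac18-\frac9{160}>\frac1{16}.
\]

\textbf{Case B: $L_2\ge2$ or $D\ge7/6$.} We first find $\lambda\le1/6$ such
that
\begin{equation}\label{eq:B3}
 \frac P3\ge\lambda W+\frac{P_1}6,\qquad
 \lambda\Bigl(D-\frac14\Bigr)\ge\frac{13}{108}.
\end{equation}
If $L_1=L_2\ge2$, take $\Lambda=L_1$ and $\lambda=1/(3\Lambda)$. By
\eqref{eq:two}, $\lambda(D-1/4)\ge(2A_\Lambda-1/4)/(3\Lambda)$. This is $1/8$
for $\Lambda=2$, and at least
$\frac16-\frac1{6\Lambda^2}-\frac1{12\Lambda}\ge\frac{13}{108}$ for
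$\Lambda\ge3$. Otherwise take $\Lambda=2D-1/3$. If $L_1>L_2\ge2$, then
\eqref{eq:two} gives $D\ge L_2/2+1/6$. So in all remaining cases
$\Lambda\ge\max\{2,L_2\}$ and $D\ge7/6$. Then
$\lambda=\frac1{3\Lambda}(1-\frac D{4\Lambda})$ satisfies \eqref{eq:B3}, since
$\lambda(D-\frac14)\ge\frac13\cdot\frac{41}{48}\cdot\frac{11}{24}
>\frac{13}{108}$.

Suppose that $S=6$, so $u,v$ are cubic. If a second thread joins $u$ to $v$,
the two remaining threads at $u,v$ are distinct and carry total current $1$.
Then $P\ge1/2$, and \eqref{eq:B1} with $\lambda=0$ and $X=1/6$ gives
$g\ge1/12$. Assume that there is no such thread, and likewise for $f$ if
$S'=6$.

Let $j$ of the vertices $u,v$ have a neighbor of degree two. In $G-e$, wire
everything except $u$, $v$, and one such neighbor for each of these $j$
vertices. This gives $\ell_e\ge2+j/6$, and hence
\[
 (1-\lambda)\Bigl(V(\nu)-\frac18\Bigr)\ge\frac56\cdot\frac j{8(12+j)}
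 \ge\frac j{144}.
\]
At each of the other $2-j$ vertices, all three threads have length one, and
their squared currents sum to at least $1/12$. Divide each term of $P_1$
equally between the two ends of its thread. Such a vertex then accounts for at
least $1/144$ of $P_1/6$. So in \eqref{eq:B1}, with $X=P_1/6$, the edge $e$
supplies an additional $1/72$. The same holds for $f$ if $S'=6$. Since
$\Psi(6)-1/72=1/36$ and $\Psi(S)<1/36$ for $S\ge7$, we conclude for all $S,S'$
that
\[
 g\ge\frac{13}{108}-\frac2{36}=\frac7{108}>\frac1{16}.\qedhere
\]
\end{proof}

\section{Proof of the estimate for minimum degree three}\label{app:three}

We prove Proposition~\ref{prop:three}. Here $D>1/3$ by Lemma~\ref{lem:deg}, and
every $\omega_h\le2/3$.

\subsection{Adjacent edges}

Put $D_0=\min\{D,1/2\}$, $s=1/S$, and $t=1/S'$. The common end contributes a
zero term of weight at least $9st$ to the sum in \eqref{eq:var}. Thus
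$W+V\le(1-9st)D$, and \eqref{eq:nat} gives
\[
 g\ge\frac{D_0}3+6D_0st-F(s)-F(t),\qquad F(s)=s-\frac{2s}{3(1+2s)}.
\]
By \eqref{eq:V} and $S,S'\ge6$, we have $s,t\le\tau:=D_0/(4-2D_0)$, where
$1/10<\tau\le1/6$. Since $F$ is convex, the lower bound is minimized at a
corner of $[0,\tau]^2$. Its corner values are $D_0$ times
\[
 \frac13,\qquad \frac14-\frac\tau2,\qquad
 \frac18+6\Bigl(\tau-\frac1{12}\Bigr)^2 .
\]
Each exceeds $1/8$, so $g>D_0/8$.

\subsection{Disjoint edges with $S,S'\ge7$}

From now on $e=uv$ and $f=xy$ are disjoint, and $U=\{u,v,x,y\}$. All threads
have length one, so $P=W$. Lemma~\ref{lem:P} and \eqref{eq:V} give, for all
$S,S'$,
\begin{equation}\label{eq:C1}
 g\ge\frac D3-\Phi(S)-\Phi(S'),\qquad
 \Phi(S)=\frac4{3S(S+2)}+\frac2{S^2}<\frac{10}{3S^2}.
\end{equation}
The function $\Phi$ is convex, with $\Phi(6)=1/12$, $\Phi(7)<1/16$, and
$\Phi(8)=23/480$. We also use the decreasing function $c=c_{7/12}$ from
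\eqref{eq:beta}. Its values at $6,7,8,9,10$ are
\[
 \frac3{32},\qquad\frac{59}{756},\qquad\frac1{15},\qquad
 \frac{23}{396},\qquad\frac{37}{720}.
\]

Let $S,S'\ge7$ and $n=S+S'-7$. Suppose first that
\begin{equation}\label{eq:C2}
 D\ge\frac13+\frac1{n-3}.
\end{equation}
If $n=7$, then $g>7/36-1/8>1/16$. If $n\ge8$, convexity gives
$\Phi(S)+\Phi(S')<1/16+\Phi(n)$, so
\[
 g-\frac D8>\frac1{144}+\frac5{24(n-3)}-\Phi(n)>0.
\]
For $n=8$ the last inequality is $7/144>23/480$. For $n\ge9$, the sum of the
first two terms, multiplied by $n^2$, is increasing and starts at $27/8>10/3$.

Now suppose that \eqref{eq:C2} fails. Every vertex of $U$ has degree at most
$n-3$. By Lemma~\ref{lem:deg}(ii), every cubic vertex therefore lies in $U$ and
is adjacent to the rest of $U$. Say $u$ is cubic. If $k$ edges leave $U$, then
$k\ge1$ and none of them meets $u$. A unit flow from $u$ to a vertex outside
$U$ shows that $D\ge1/3+1/k$. If $G[U]$ had five or more edges, then
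$k\le n-3$ and \eqref{eq:C2} would hold. So its edges are $uv,ux,uy,xy$.
Consequently $u$ is the only cubic vertex, $S'\ge8$, and $k=S+S'-8$. By
\eqref{eq:beta} with $\beta=7/12$,
\[
 g-\frac D8\ge\frac7{24}D-c(S)-c(S').
\]
If $S=7$ and $S'\le9$, then $v$ and one of $x,y$ are nonadjacent vertices of
degree four. Thus $D\ge1/2$, and $7/48>c(7)+c(8)$ finishes this case. In the
other cases it suffices to show that
\[
 c(S)+c(S')-\frac7{24(S+S'-8)}<\frac7{72}.
\]
For $S,S'\ge7$ the left side decreases in each variable, because $S^2$ times
its derivative in $S$ is at most
$-1+\frac7{12}+\frac7{24}\cdot\frac{49}{36}<0$. At $(7,10)$ and $(8,8)$ it
equals $163/1680$ and $31/320$, both less than $7/72$.

\subsection{Disjoint edges with $S=6$}

By symmetry this is the last case. Now $u,v$ are cubic, so $D\ge1/2$, and we
must show $g>1/16$. By \eqref{eq:C1}, it is sufficient that
\begin{equation}\label{eq:C3}
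 D\ge\frac7{16}+\frac{10}{S'^2}.
\end{equation}

\textbf{Case A: an end $x$ of $f$ is cubic and adjacent to both $u$ and $v$.}
Put $d=d_y=S'-3$, and wire the nonempty set $V(G)\setminus U$ to a node $o$. If
$y$ is adjacent to neither $u$ nor $v$, the wired resistance from $u$ to $y$ is
\[
 \frac18+\Bigl[\frac32\pll\Bigl(\frac12+\frac1{d-1}\Bigr)\Bigr]
 =\frac12+\frac9{8(2d-1)}.
\]
Here the bracket is obtained by merging the symmetric pair $u,v$, and $1/8$ is
their variance term in \eqref{eq:var}. If $y$ is adjacent to exactly one of
$u,v$, the resistance from $x$ to $o$ is the left side with $d-2$ in place of
$d-1$. If $y$ is adjacent to both, the resistance from $u$ to $o$ is
$1/2+1/(d-3)$. So in every case $D\ge1/2+9/(8(2S'-7))$. Since
$S'^2\ge7(2S'-7)$, we have $S'^2(D-7/16)\ge36/16+63/8>10$, proving
\eqref{eq:C3}.

\textbf{Case B: $S'=6$, and Case A applies to neither ordering of $e,f$.}
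The edges between $\{u,v\}$ and $\{x,y\}$ form a matching of size $m\le2$,
which we may take to lie in $\{ux,vy\}$. Put
$W'=Q((\ee_u+\ee_x-\ee_v-\ee_y)/2)$. The parallelogram law gives
$D\ge\frac12(R(u,y)+R(v,x))=W+W'$. Use each demand as its own test function in
Dirichlet's principle to get $W\ge2/(4+m)$ and $W'\ge2/(8-m)$. Since
$R_L\le\frac23W+\frac13$,
\[
 g\ge\frac2{8-m}+\frac2{3(4+m)}-\frac13\ge\frac1{12}\qquad(m=0,1,2).
\]

\textbf{Case C: $S'\ge7$, and Case A does not apply.}
If $D\ge2/3$, then \eqref{eq:C3} holds. Otherwise the cubic vertices are
pairwise adjacent. There are at most three of them, and $x,y$ are not among
them. In particular, $S'\ge8$.

Suppose that there are three. The three edges leaving their triangle carry
total $\vartheta$-current $1$, and each has $\omega_h\le7/12$. By
\eqref{eq:nat} and \eqref{eq:V},
\[
 g\ge\frac5{36}-\frac1{24}-\frac2{S'(S'+2)}\ge\frac{13}{180}>\frac1{16}.
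\]

Otherwise $\omega_e=2/3$ and $\omega_h\le7/12$ for all $h\ne e$. Put
$j=|\vartheta_e|\le1$. Applying \eqref{eq:var} to $\mu$ and to each of
$\ee_u,\ee_v$ gives $D\ge W+V+j$. Hence \eqref{eq:nat} yields
\[
 g\ge D-\frac7{12}W-\frac{j^2}{12}-\frac16-\frac1{S'}
 \ge\frac5{12}D-c(6)-c(S').
\]
For $S'\ge10$ this is at least $5/24-3/32-37/720=91/1440>1/16$. For
$S'\in\{8,9\}$ we have $D\ge1/3+1/(S'-4)$. Indeed, if $G[U]$ is not complete,
this follows from Lemma~\ref{lem:deg}(ii) and $d_x,d_y\le S'-4$. If it is
complete, only $S'-6$ edges leave $U$, and none meets $u$. Thus $D\ge7/12$ for
$S'=8$ and $D\ge8/15$ for $S'=9$. In both cases the displayed bound exceeds
$7/100>1/16$. This completes the proof of Proposition~\ref{prop:three}.\qed

\end{document}
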